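\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wopt}{W_{\mathrm{opt}}}
\newcommand{\Solve}{\textsc{Solve}}

\begin{document}

\title{Quasi-Polynomial Time Approximation of Independent Set of Polygons
  via Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Har-Peled's theorem that the heaviest independent
  set among $m$ weighted simple polygons, with $n$ vertices in total, can be
  $(1-\eps)$-approximated in quasi-polynomial time. The algorithm is
  deterministic and runs in $m^{O(\eps^{-2}\log^4 m)}+O(mn)$ time. The proof
  consists of a parity count on a triangulation, a breadth-first search, and a
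  union bound. The extension to sparse subsets of polygons also follows,
  provided that the weights are comparable. We show that some such proviso is
  necessary, unless NP has quasi-polynomial time algorithms.
\end{abstract}

\section{Introduction}

Consider $m$ closed simple polygons in the plane, with $n$ vertices in total,
where each polygon $\sigma$ has a weight $w(\sigma)>0$. Their
\emph{intersection graph} $G$ has a vertex for each polygon and an edge for each
pair that meets. We look for an \emph{independent set}, that is, a family of
pairwise disjoint polygons, whose weight is close to the maximum possible weight
$\wopt$.

\paragraph{Polynomial time.}
Approximation schemes are known for fat objects \cite{Cha03,EJS05} and for
unweighted pseudo-disks \cite{CH12}. For unweighted curves with a bounded number
of crossings per pair, Fox and Pach \cite{FP11} obtained an
$m^{\eps}$-approximation.

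\paragraph{Quasi-polynomial time.}
Adamaszek and Wiese found a quasi-polynomial time approximation scheme (QPTAS)
for rectangles \cite{AW13}, and then for polygons with polylogarithmically many
vertices \cite{AW14}. They guess a balanced cut that destroys little of the
optimal solution, and recurse on its sides. Har-Peled \cite[Theorem~4.2]{Har13}
proved the theorem for arbitrary polygons, with running time
$O(m^{\poly(\log m,1/\eps)}+m^{O(1)}n)$; see also the joint journal version
\cite{AHW19}. His cut is obtained from the medial axis of a random sample, the
Clarkson--Shor technique, and a weighted cycle separator theorem. Pilipczuk, van
Leeuwen and Wiese \cite{PLW20} streamlined this argument in the language of
planar graphs. They rely on the Voronoi separators of Marx and Pilipczuk
\cite{MP15}, including a classification of the branching points of a Voronoi
diagram.

\paragraph{Recent progress.}
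Bonnet and Chang \cite{BC26} gave a QPTAS for every hereditary graph class whose
separators are strongly sublinear in the number of edges. This is far more
general than the polygon case, and it needs no geometric representation. Their
proof uses a Sherali--Adams type relaxation, the ellipsoid method, and the
Leighton--Rao theorem. To apply it to polygons one also needs a separator
theorem for string graphs \cite{Mat14,DRSW26}.

\paragraph{Our results.}
We reprove the theorem in full (Theorem~\ref{thm:main}), with no Voronoi
diagrams, cuttings, linear programs, or rounding of weights, and without quoting
any separator theorem. The idea is to imitate the \emph{proof} of Lipton and
Tarjan \cite{LT79} in the intersection graph itself.

\begin{compactenum}[\quad(A)]
\item \textbf{Three paths.} Every rooted spanning tree of $G$ has three root
  paths whose neighborhood splits $G$ in a balanced way. For planar graphs the
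  paths alone suffice \cite{LT79,Tho04}, and for unit disk graphs there are
  similar results on neighborhoods of shortest paths \cite{YXD12,HHZ24}. In our
  setting the paths can cross each other arbitrarily. A parity count, in the
  style of Sperner's lemma, makes the crossings irrelevant. We have not found
  this lemma in the literature, and it is the only place where the plane is
  used.

\item \textbf{Sampling.} After guessing a few polygons of the optimal solution
  and discarding their neighbors, no remaining polygon meets much of the optimal
  solution. This step is due to Chudnovsky, Pilipczuk, Pilipczuk and Thomass\'e
  \cite{CPPT24}.

\item \textbf{QPTAS for independent set.} As in \cite{LT79}, we shorten the
  three paths to $O(k)$ vertices by deleting two breadth-first layers. There are
  $k$ disjoint choices for these layers, so one choice is cheap (compare
  \cite{Bak94}), and by (B) the neighborhood of the short paths is cheap too.
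  Separators made of neighborhoods are studied in greater generality in
  \cite{FKLL26}, but with about $\sqrt m$ neighborhoods; we need
  polylogarithmically many.

\item \textbf{Extensions.} Har-Peled \cite[Theorem~5.3]{Har13} also states a
  QPTAS for sparse subsets of polygons. We prove it for unweighted polygons, and
  for polylogarithmic weight ratio, while dropping its geometric assumptions. We
  do not prove it for arbitrary weights: in that generality we show that it is
  false, unless NP has quasi-polynomial time algorithms.
\end{compactenum}

\paragraph{Paper organization.}
Sections~\ref{sec:paths}, \ref{sec:sampling} and \ref{sec:qptas} carry out (A),
(B) and (C), and together they prove the main theorem.
Section~\ref{sec:sparse} treats sparse subsets, and Section~\ref{sec:end} has
some closing remarks.

\section{Separating an intersection graph by three paths}
\label{sec:paths}

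For a set $X$ of vertices of a graph, $N[X]$ consists of $X$ and all its
neighbors. A \emph{separator} of a graph is a set of vertices whose removal
leaves components that each contain at most half of the vertices of the graph.

A \emph{shape} is a subset of the plane, with more than one point, in which any
two points can be joined by a polygonal curve. Polygons are shapes, and so are
connected unions of polygons.

\subsection{From shapes to a triangulation}

The following standard construction is used only in the analysis, so its size
does not matter.

\begin{lemma}\label{lem:host}
  For a finite nonempty set of shapes, there is a plane graph $H$ in which every
  face, including the outer one, is bounded by a triangle, and a connected
  subgraph $H_\sigma$ for each shape $\sigma$, such that:
  \begin{compactenum}[\quad(i)]
  \item every vertex of $H$ belongs to some $H_\sigma$, and
  \item $H_\sigma$ and $H_\tau$ share a vertex if and only if $\sigma$ and
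    $\tau$ intersect.
  \end{compactenum}
\end{lemma}

\begin{proof}
  Mark three points in every shape, and one common point for every intersecting
  pair. Inside each shape $\sigma$, draw a polygonal curve, not necessarily
  simple, through all the marked points that lie in $\sigma$. Overlay the
  curves, placing a vertex at every marked point, endpoint, bend and crossing,
  and merging pieces that coincide. This gives a simple plane graph with at
  least three vertices, in which the curve of $\sigma$ is a connected subgraph
  $H_\sigma$. Both (i) and (ii) hold. Now add edges, keeping the graph simple
  and plane, for as long as possible. Then every face is bounded by a triangle
  \cite[Section~4.2]{Die17}.
\end{proof}

\subsection{The parity argument}

For a closed curve $C$ and a point $p\notin C$, let $\chi(C,p)\in\{0,1\}$ be the
winding number of $C$ around $p$, modulo $2$. It does not depend on the
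direction of $C$, and it is constant on every connected set that avoids $C$.

\begin{lemma}\label{lem:paths}
  Let $G$ be a connected intersection graph of $m$ shapes, and let $T$ be a
  rooted spanning tree of $G$. There are three paths of $T$ starting at the
  root, such that their union $Y$ has the property that $N[Y]$ is a separator of
  $G$.
\end{lemma}

\begin{proof}
  Take $H$ from Lemma~\ref{lem:host}, and fix a vertex $o$ in the subgraph of
  the root shape. For each vertex $x$ of $H$, choose a shape whose subgraph
  contains $x$, and let $\pi_x$ be the path of $T$ from the root to this shape.
  The subgraphs of the shapes on $\pi_x$ have a connected union, so this union
  contains a path $\gamma_x$ from $o$ to $x$.

  For an edge $e=xy$ of $H$, let $C_e$ be the closed walk that follows
  $\gamma_x$, then $e$, and then $\gamma_y$ backwards. Call $e$ \emph{odd} if,
  for more than $m/2$ shapes $\tau$, the subgraph $H_\tau$ avoids $C_e$ and
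  $\chi(C_e,\cdot)=1$ on $H_\tau$.

  Suppose that the lemma fails, and consider a face $f$ of $H$ with corners
  $x,y,z$. Then $G-N[\pi_x\cup\pi_y\cup\pi_z]$ has a component $B$ with more
  than $m/2$ shapes. The subgraph $H_B=\bigcup_{\tau\in B}H_\tau$ is connected
  and has no vertex on $\gamma_x$, $\gamma_y$ or $\gamma_z$, so it avoids
  $C_{xy}$, $C_{yz}$ and $C_{zx}$. Let $p$ be a vertex of $H_B$. For each edge
  $e$ of $f$, the function $\chi(C_e,\cdot)$ is constant on $H_B$. Since $B$ is
  a majority of the shapes, $e$ is odd if and only if $\chi(C_e,p)=1$. Hence,
  modulo $2$, the number of odd edges of $f$ is
  \[
    \chi(C_{xy},p)+\chi(C_{yz},p)+\chi(C_{zx},p)\equiv\chi(\partial f,p),
  \]
  because each of $\gamma_x,\gamma_y,\gamma_z$ is traversed once in each
  direction and cancels.

  The point $p$ is a vertex of $H$ other than $x,y,z$, so it lies neither in $f$
  nor on $\partial f$. It is therefore outside the triangle $\partial f$ if $f$
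  is bounded, and inside it if $f$ is the outer face. Thus the outer face has an
  odd number of odd edges, and every other face has an even number. The sum over
  all faces is then odd. But every edge lies on exactly two faces, a
  contradiction.
\end{proof}

\section{Sampling}
\label{sec:sampling}

We write $w(I)$ for the total weight of a set $I$.

\begin{lemma}[\cite{CPPT24}]\label{lem:sample}
  Let $I$ be a nonempty set of vertices in a weighted graph with at most $m$
  vertices, where $m\ge2$, and let $r\ge1$. There is a set $S\subseteq I$ of
  size at most $s=\lceil r\ln m\rceil$, such that
  \[
    w(N[v]\cap I)\le w(I)/r\qquad\text{for every vertex } v\notin N[S].
  \]
\end{lemma}

\begin{proof}
  Form $S$ by $s$ independent draws from $I$, with probabilities proportional to
  the weights. If $w(N[v]\cap I)>w(I)/r$, then all the draws miss $N[v]$ with
  probability less than $e^{-s/r}\le1/m$. By the union bound, some outcome $S$
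  has every such $v$ in $N[S]$.
\end{proof}

\section{QPTAS for independent set}
\label{sec:qptas}

\subsection{Structural lemma: many nearly disjoint separators}

\begin{lemma}\label{lem:layers}
  Given the intersection graph $G$ of $m$ shapes and an integer $k\ge1$, one can
  compute, in $\poly(m,k)$ time, a set $X$ of at most $9k$ vertices and pairwise
  disjoint sets $Z_1,\dots,Z_k$, such that $N[X]\cup Z_t$ is a separator of $G$
  for every $t$.
\end{lemma}

\begin{proof}
  The empty graph is trivial. A separator of a largest component is a separator
  of $G$, so assume that $G$ is connected. Run a breadth-first search from any
  vertex, and let $L_i$ be the set of vertices at depth $i$ (empty if there are
  none). Apply Lemma~\ref{lem:paths} to the search tree, and find the set $Y$ by
  trying all triples of root paths. Let $L_j$ be a median layer; that is, at
  most $m/2$ vertices have depth less than $j$, and at most $m/2$ have depth
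  greater than $j$. Set
  \[
    X=Y\cap(L_{j-k}\cup\dots\cup L_{j+k})
    \qquad\text{and}\qquad
    Z_t=L_{j-t}\cup L_{j+t}.
  \]
  A root path has at most one vertex in each layer, so $|X|\le3(2k+1)\le9k$.

  Let $K$ be a component of $G-(N[X]\cup Z_t)$. No edge skips a layer, so the
  depths in $K$ are all less than $j-t$, all greater than $j+t$, or all strictly
  in between. In the first two cases $|K|\le m/2$ by the choice of $j$. In the
  third case, any vertex of $Y$ in $N[K]$ would belong to $X$, which is
  impossible as $K$ avoids $N[X]$. So $K$ lies in a component of $G-N[Y]$, and
  again $|K|\le m/2$.
\end{proof}

\subsection{The algorithm and its analysis}

\paragraph{Algorithm.}
Let $G$ be the intersection graph of $m\ge2$ weighted shapes, let $0<\eps<1$,
and fix
\[
  h=\lceil\log_2m\rceil,\qquad k=\lceil2h/\eps\rceil,\qquad
  s=\lceil9k^2\ln m\rceil .
\]
For a set $U$ of vertices, $\Solve(U)$ returns $U$ if $|U|\le1$. Otherwise, it
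does the following for every independent set $S\subseteq U$ of size at most $s$,
and every $t\in\{1,\dots,k\}$.
\begin{compactenum}[\quad(1)]
\item Apply Lemma~\ref{lem:layers} to the graph $G_S=G[U\setminus N[S]]$,
  obtaining $X$ and $Z_1,\dots,Z_k$.
\item Form the candidate $S\cup\bigcup_K\Solve(K)$, where $K$ ranges over the
  components of $G_S-(N[X]\cup Z_t)$.
\end{compactenum}
It returns the heaviest candidate. Every candidate is independent, since there
are no edges between $S$ and $G_S$, and none between different components.

\begin{lemma}\label{lem:quality}
  If $|U|\le2^i$ and $I\subseteq U$ is independent, then $\Solve(U)$ has weight
  at least $(1-2/k)^i\,w(I)$.
\end{lemma}

\begin{proof}
  We use induction on $i$. The claim is clear if $|U|\le1$ or $I$ is empty.
  Otherwise, let $S\subseteq I$ be given by Lemma~\ref{lem:sample} for the graph
  $G[U]$ and $r=9k^2$. The algorithm tries this $S$. The resulting set $X$ has
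  at most $9k$ vertices, none of them in $N[S]$, so
  \[
    w(N[X]\cap I)\le9k\cdot\frac{w(I)}{9k^2}=\frac{w(I)}{k}.
  \]
  The sets $Z_1,\dots,Z_k$ are disjoint, so $w(Z_t\cap I)\le w(I)/k$ for some
  $t$. Consider the candidate for this $S$ and $t$. As $I$ is independent, all
  of $I\setminus S$ lies in $G_S$, and therefore
  \[
    w(S)+\sum_Kw(I\cap K)\ge(1-2/k)\,w(I).
  \]
  Each component $K$ has at most $2^{i-1}$ vertices. By induction, the candidate
  has weight at least
  $w(S)+(1-2/k)^{i-1}\sum_Kw(I\cap K)\ge(1-2/k)^i\,w(I)$.
\end{proof}

\begin{theorem}\label{thm:main}
  Given $m$ weighted simple polygons with $n$ vertices in total, and $0<\eps<1$,
  one can compute an independent set of weight at least $(1-\eps)\wopt$ in
  deterministic time
  \[
    m^{O(\eps^{-2}\log^4m)}+O(mn).
  \]
  The same holds for $m$ arbitrary shapes, without the term $O(mn)$, if their
  intersection graph is given.
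\end{theorem}

\begin{proof}
  Run $\Solve$ on the set of all vertices. By Lemma~\ref{lem:quality}, the
  output has weight at least
  $(1-2/k)^h\wopt\ge(1-2h/k)\wopt\ge(1-\eps)\wopt$. Each call spends
  $(m+1)^s\poly(m,k)=m^{O(s)}$ time outside its recursive calls, and the
  recursion has depth at most $h$. The total is $m^{O(sh)}$, and
  $sh=O(\eps^{-2}\log^4m)$.

  It remains to build $G$ from the polygons. Whether two simple polygons
  intersect can be decided in time linear in their total number of vertices
  \cite{DSV88,Cha91}. Testing all pairs takes $O(mn)$ time.
\end{proof}

The linear-time test serves only to match the dependence on $n$ in \cite{Har13}.
It cannot be avoided there, since the case $m=2$ of the theorem is such a test.
An ordinary plane sweep would give $O(mn\log n)$.

\section{Extension: sparse properties}
\label{sec:sparse}

Following \cite{Har13}, consider a nonempty family $\Pi$ of subsets of the input
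polygons, called \emph{feasible} sets. We say that $\Pi$ is \emph{admissible} if
it has the following four properties.
\begin{compactenum}[\quad(i)]
\item \emph{Hereditary}: subsets of feasible sets are feasible.
\item \emph{Mergeable}: if no polygon of one feasible set meets a polygon of
  another, then the union of the two sets is feasible.
\item \emph{Sparse}: a feasible set of size $u$ spans at most $cu^{2-\delta}$
  edges of $G$, for constants $c$ and $0<\delta\le1$.
\item \emph{Checkable}: feasibility of a set of size $u$ can be decided in
  $2^{u^{O(1)}}$ time.
\end{compactenum}
Now $\wopt$ denotes the maximum weight of a feasible set.

\subsection{Comparable weights}

We break the optimal solution into small clusters by repeated separation, as in
\cite{LT80}, and then pack clusters, as in \cite{GLPPR21}.

\begin{lemma}\label{lem:clusters}
  Let $\Pi$ be admissible and $0<\eta<1$. From any feasible set $F$ one can
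  delete at most $\eta|F|$ polygons, so that every remaining component has size
  at most $q=O(\eta^{-4/\delta})$.
\end{lemma}

\begin{proof}
  Consider a subset $U\subseteq F$ of size $u\ge1$. At most $2cu^{1-\delta/2}$
  vertices of $G[U]$ have degree greater than $u^{1-\delta/2}$. Remove them, and
  apply Lemma~\ref{lem:layers} to the rest with $k=\lceil u^{\delta/4}\rceil$.
  In that graph $|N[X]|\le9k(u^{1-\delta/2}+1)$, and the smallest $Z_t$ has size
  at most $u/k$. So $G[U]$ has a separator of size $O(u^{1-\delta/4})$.

  Starting from $G[F]$, delete such a separator from every component of size
  $u>q$, for as long as there is one, and charge $O(u^{-\delta/4})$ to each
  vertex of that component. The component containing a given vertex at least
  halves each time, so its charges form a geometric sum of value
  $O(q^{-\delta/4})$. This is at most $\eta$ for a suitable
  $q=O(\eta^{-4/\delta})$.
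\end{proof}

\begin{theorem}\label{thm:sparse}
  Given $m$ simple polygons with $n$ vertices in total and weights in
  $[1,\rho]$, an admissible $\Pi$, and $0<\eps<1$, one can compute a feasible
  set of weight at least $(1-\eps)\wopt$ in
  $2^{\poly(\log m,\,\rho/\eps)}+O(mn)$ time.
\end{theorem}

\begin{proof}
  Take $q$ from Lemma~\ref{lem:clusters} with $\eta=\eps/(2\rho)$. A
  \emph{cluster} is a nonempty feasible set of at most $q$ polygons that is
  connected in $G$. List all clusters; there are at most $(m+1)^q$ of them. The
  union of a cluster is a shape, to which we give the weight of the cluster. The
  intersection graph of these shapes can be read off from $G$.

  By mergeability, an independent set of these shapes yields a feasible set of
  the same weight. Conversely, applying Lemma~\ref{lem:clusters} to an optimal
  set $F$ loses weight at most $\rho\eta|F|\le(\eps/2)\wopt$, and the remaining
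  components are pairwise disjoint clusters. So it suffices to apply
  Theorem~\ref{thm:main} to the shapes, with parameter $\eps/2$. The time bound
  follows since $q=\poly(\rho/\eps)$.
\end{proof}

Unlike \cite{Har13}, we allow nested polygons, and two boundaries may cross any
number of times.

\subsection{Arbitrary weights}

Theorem~5.3 of \cite{Har13} is stated with no restriction on the weights. One
difficulty in that setting, noted in \cite{AHW19}, is that the polygons defining
a cut may be lost. In fact, a single heavy polygon can make mergeability
useless.

\begin{proposition}\label{prop:hard}
  There is a graph property, defining an admissible $\Pi$ on every input, for
  which the following holds. If $\wopt$ can be $(1-\eps)$-approximated in
  $2^{\poly(\log m,1/\eps)}$ time for weighted axis-parallel rectangles, no two
  of which are nested and whose boundaries pairwise meet in at most four points,
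  then NP has quasi-polynomial time algorithms.
\end{proposition}

\begin{proof}
  By the PCP theorem \cite{ALMSS98}, for some constant $\beta>0$ it is NP-hard
  to distinguish a satisfiable 3CNF formula with $N$ clauses from one in which
  at most $(1-\beta)N$ clauses can be satisfied simultaneously.

  \emph{The property.} A \emph{label} is a binary string $a$ of length $2b+1$,
  for some $b\ge1$, read as a $b$-bit clause index, a $b$-bit variable index,
  and a sign. As in \cite{FGLSS96}, two distinct labels of equal length
  \emph{conflict} if they name the same clause or opposite literals. Build a
  tree $T_a$ from a path $v_0,\dots,v_{2|a|+1}$ by attaching four leaves to
  $v_0$, three leaves to $v_{2|a|+1}$, and one leaf to $v_{2i-a_i}$ for each
  $i=1,\dots,|a|$. An embedding of $T_a$ as a subgraph of $T_{a'}$ must match
  the vertices of degree five, then those of degree four, then the paths between
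  them, and then the vertices of degree three. Hence it forces $a=a'$, and it is
  onto.

  The \emph{cone} over a graph is obtained by adding an \emph{apex} adjacent to
  all its vertices. A set is feasible if its intersection graph is planar, and
  has no induced cone over the disjoint union of $T_a$ and $T_{a'}$ with $a,a'$
  in conflict. This is hereditary, sparse, and checkable by brute force. It is
  mergeable because cones are connected.

  \emph{The instance.} Given a formula, take one label for each of the $M\le3N$
  pairs of a clause and a literal in it, with $b=\lceil\log_23N\rceil$. Their
  trees all have the same size $\ell=O(\log N)$. Let $G$ be the cone over the
  disjoint union of these trees. Give the apex weight $M\ell$, and all other
  vertices weight $1$. The trees are caterpillars, so $G$ is a planar interval
  graph. Represent it by intervals with distinct endpoints and distinct lengths,
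  and replace each interval $J$ by the rectangle $J\times[-1/|J|,1/|J|]$. These
  rectangles have equal areas, so they are not nested, and two boundaries meet
  in at most four points.

  All vertices of $G$ except the apex have degree at most six, so a forbidden
  cone in $G$ has the same apex as $G$. Thus a set containing the apex is
  feasible exactly when the trees it contains entirely have pairwise
  non-conflicting labels. From every other tree it suffices to omit one vertex.
  A set without the apex has weight at most $M\ell$. It follows that
  $\wopt=2M\ell-M+\mu$, where $\mu$ is the maximum number of simultaneously
  satisfiable clauses. For $\eps=\beta/(7\ell)$ we have $\eps\wopt<\beta N$, so
  a $(1-\eps)$-approximation distinguishes the two cases, in time
  $2^{\poly(\log N)}$.
\end{proof}

The proposition concerns the general statement only. It does not rule out a
QPTAS with arbitrary weights for a particular property, such as planarity.

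\section{Conclusions}
\label{sec:end}

The earlier geometric proofs must describe, with few bits, a cut adapted to the
unknown optimal solution. Here the separators are computed from the graph, and
they balance the number of input polygons. The optimal solution enters only
through the sample $S$ and the index $t$. Guessing the sample is the expensive
step, and we do not know how to make it polynomial.

\end{document}
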